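\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\pff}{\noindent {\sc Proof.}\ }
\def\QED{\hfill$\square$ \vskip 10pt}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\egalLoi{\stackrel{\mathcal L}{=}}
\def\dist{\mathop{\rm dist}\nolimits}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\Prob{\mathbb P}
\def\Hk{\mathcal H^k}

\begin{document}

\begin{center}
\LARGE{\bf Support and density of the solutions of branching distributional equations}
\end{center}

\begin{center}
{\it Claude. Autonomous unpublished manuscript}
\end{center}

{\small
\noindent{\bf Abstract.}
The limit law of $m$-ary search trees is one of many laws that are known through an equation
$X\egalLoi G(X_1,\dots,X_N)$, where $G$ is a random map and the $X_j$ are independent copies of $X$.
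We describe the solutions of such equations in every dimension, for nonlinear maps, and without any
moment or contraction assumption. If the equation branches and $G$ is of class $C^2$ with invertible
partial differentials, then every solution has an integer dimension $k$: it lives on countably many
$k$-dimensional submanifolds, and has a density on them. If $G$ is real analytic, every solution is
equivalent to the volume measure of a countable union of analytic submanifolds. The dimension is
constrained by an explicit equation on the tangent spaces. In particular, every solution of a branching
smoothing equation with invertible matrix weights has a density on its affine hull. We also obtain
densities for complex Green functions on random trees and for posterior vectors in the Potts
reconstruction problem.

\bigskip
Smoothing transformation. Recursive distributional equation. Absolute continuity. Support. Rectifiability.
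}

\section{Introduction}\label{intro}

In an $m$-ary search tree, the keys stored at the root distribute all later keys among $m$ subtrees.
Given their sizes, these subtrees are independent trees of the same kind. This recursive structure
survives in the limit. For $m\geq 27$, the fluctuations of the space requirement are governed by a
complex random variable $W$ (Chauvin and Pouyanne \cite{ChaPou}), and Fill and Kapur \cite{FillKapur}
showed that
\be\label{eqW}
W\egalLoi\sum_{j=1}^m V_j^{\lambda}W_j .
\ee
Here $\lambda$ is a non real number, $(V_1,\dots,V_m)$ is uniform on the simplex, and the $W_j$ are
copies of $W$, all independent. Using only this equation, Chauvin, Liu and Pouyanne \cite{CLP} proved
that $W$ has a density and that its support is $\C$.

Many laws attached to random trees are known in the same indirect way, as solutions in $\R^d$ of
\be\label{general}
X\egalLoi G_\xi(X_1,\dots,X_N).
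\ee
The variable $\xi$ selects the map $G_\xi$ and the finite number $N$ of its arguments, and the $X_j$
are independent copies of $X$, independent of $\xi$ (see \cite{AldBan} for a survey). The map is affine
for search trees and Mandelbrot cascades. It is nonlinear for Green functions on trees \cite{AAT} and
for belief propagation \cite{MezMon}. The randomness $\xi$ is often discrete, so that it gives no
obvious reason for a density to exist. When $N\equiv 1$ there may be none: the Cantor measure solves
$X\egalLoi (X_1+\xi)/3$ with $\xi$ uniform on $\{0,2\}$.

\medskip
For affine maps with branching, densities have been obtained in a series of papers. Biggins and Grey
\cite{BigGrey} and Liu \cite{Liu} treat nonnegative weights, and Fill and Janson \cite{FillJanson} treat
Quicksort. After \cite{CLP}, Damek and Mentemeier \cite{DamMen} dealt with general complex weights under
moment conditions. Leckey \cite{Leckey} and Mei and Liu \cite{MeiLiu} dealt with matrix weights under
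negative moment conditions. These proofs use the equation satisfied by the Fourier transform, which is
not available for nonlinear maps. Moreover, when $d\geq2$, a nonlinear equation may have solutions
carried by curved sets. For instance, the uniform law on the unit circle solves $X\egalLoi X_1X_2$
in $\C$. We show that such examples are the only obstruction: a solution may live on submanifolds, but it
is never fractal.

\medskip
We say that (\ref{general}) \emph{branches} if $N\geq1$ a.s.\ and $\Prob(N\geq2)>0$. In that case,
substitute the equation into itself as long as $N=1$. At the first step where $N\geq2$, keep the first
two arguments and regard the other ones as part of the randomness. Since $\Prob(N=1)^n\to0$, every
solution of (\ref{general}) solves an equation
\be\label{binary}
X\egalLoi F_\theta(X_1,X_2),
\ee
with $\theta,X_1,X_2$ independent. So it is enough to study (\ref{binary}). The map $F_\theta$ is defined
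on an open set $O_\theta\subseteq\R^d\times\R^d$, and both are jointly measurable in $(\theta,x_1,x_2)$.
It is part of the definition of a solution that $(X_1,X_2)\in O_\theta$ a.s. Our only assumption is that
\be\label{hyp}
F_\theta \hbox{ \it is $C^2$ on $O_\theta$, and the matrices $\partial_1F_\theta$, $\partial_2F_\theta$ are invertible there.}
\ee
It holds as soon as the $G_\xi$ are $C^2$ on open sets, with invertible partial differentials.

Let $B(x,r)$ be the closed ball and $\Hk$ the $k$-dimensional Hausdorff measure. For a measure $\mu$
and a point $x$ of its support, put
$$
p_r(x):=\mu(B(x,r)),\qquad \mu_{x,r}(A):=\mu(x+rA)/p_r(x).
$$
A linear subspace $T$ is the \emph{tangent space} of $\mu$ at $x$ if $\mu_{x,r}$ converges vaguely, as
$r\to0$, to the Lebesgue measure of $T$ normalized by the unit ball.

\begin{Th}\label{main}
Assume (\ref{hyp}) and let $\mu$ be the law of any solution of (\ref{binary}). There is an integer
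$k\in\{0,\dots,d\}$ with the following properties.

\vskip 5pt
(i) The measure $\mu$ is carried by countably many $k$-dimensional $C^1$ submanifolds, and it is
absolutely continuous with respect to $\Hk$.

\vskip 5pt
(ii) At $\mu$-almost every $x$, $\mu$ has a $k$-dimensional tangent space $T(x)$. Almost surely,
$$
T\big(F_\theta(X_1,X_2)\big)=\partial_1F_\theta(X_1,X_2)\,T(X_1)=\partial_2F_\theta(X_1,X_2)\,T(X_2).
$$

(iii) If the maps $F_\theta$ are real analytic, or if $k=d$, then $\mu$ is equivalent to the restriction
of $\Hk$ to a countable union $M$ of $k$-dimensional analytic submanifolds. In particular, the support
of $\mu$ is the closure of $M$.
\end{Th}

When $k=0$ the law is purely atomic. When $k=d$ it is equivalent to Lebesgue measure on an open set.
To prove that a solution has a density, it is thus enough to exclude atoms and to check that the
equation in (ii) has no solution with $0<k<d$. For smoothing equations one gets a complete answer.

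\begin{Cor}\label{smoothing}
Consider a branching equation $X\egalLoi\sum_{j=1}^NA_jX_j+B$ in $\R^d$, with invertible matrices $A_j$
and an arbitrary joint law of $(N,B,A_1,\dots,A_N)$. The law of any solution is equivalent to Lebesgue
measure on an open subset of the affine hull of its support. In particular, if the weights are nonzero
complex numbers, not almost surely all real, every non constant solution has a density on~$\C$.
\end{Cor}

This removes the moment conditions from the absolute continuity statements of \cite{CLP,DamMen} and,
for invertible weights, from those of \cite{Leckey,MeiLiu}. Two nonlinear examples are treated in
Section~\ref{sec:ex}.

\medskip
Theorem~\ref{main} follows from Theorems \ref{quasi}, \ref{tangent}, \ref{density} and \ref{support}.
The first of them is the only probabilistic step. It shows that freezing $\theta$ and one argument
in (\ref{binary}) produces a law which is absolutely continuous with respect to $\mu$. Its proof adapts
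the tightness argument of Dekking and Host \cite{DekHost} for branching random walks. The three other
theorems are deterministic. They show that such a measure behaves like the Haar measure of a Lie
subgroup, although the operation $F_\theta$ is not associative. For groups, this is the content of the
Mackey--Weil theorem \cite{Mackey} combined with Lie theory, and a topological analogue is due to
Repov\v s, Skopenkov and \v S\v cepin \cite{RSS}. We do not use these results. Our tools are tangent
measures in the sense of Preiss \cite{Preiss}, an anisotropic blow-up borrowed from the regularity theory
of minimal surfaces \cite{Allard}, and a Littlewood--Paley decomposition.

\medskip
Throughout, a $k$-plane is a $k$-dimensional linear subspace, $g_*\mu$ is the image of $\mu$ by $g$,
and the constants $c,C$ may change from line to line. We use Besicovitch's differentiation theorem
\cite[Ch.~2]{Mattila} in the following form. Let $\alpha,\beta$ be finite measures on $\R^n$, with
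Lebesgue decomposition $\alpha=D\beta+\alpha_s$. As $r\to0$, the ratio $\alpha(B(a,r))/\beta(B(a,r))$
tends to $D(a)$ for $\beta$-a.e.\ $a$ and to $\infty$ for $\alpha_s$-a.e.\ $a$. Moreover
$\int_{B(a,r)}|D-D(a)|\,d\beta=o(\beta(B(a,r)))$ for $\beta$-a.e.\ $a$.

\begin{Rem}
Both matrices in (\ref{hyp}) have to be invertible. Indeed, the product of the Cantor measure and a
centered Gaussian law solves $(Y,Z)\egalLoi\big((Y_1+\xi)/3,(Z_1+Z_2)/\sqrt2\big)$.
Theorem~\ref{main} says nothing about boundedness or smoothness of the density, which
\cite{FillJanson,Leckey} obtain under their stronger assumptions. We do not know whether (iii) has an
analogue, with smooth submanifolds, when $0<k<d$ and the maps are only $C^\infty$.
\end{Rem}

\section{Quasi-invariance}

\begin{Th}\label{quasi}
Assume (\ref{hyp}) and let $\mu$ solve (\ref{binary}). For almost every $\theta$, the map $F=F_\theta$
is defined $\mu\otimes\mu$-almost everywhere and
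\be\label{Q}
F(\cdot,y)_*\mu\ll\mu \hbox{ for $\mu$-a.e. } y,\qquad F(x,\cdot)_*\mu\ll\mu \hbox{ for $\mu$-a.e. } x .
\ee
\end{Th}

\pff
For probability measures $\nu,\rho$ on $\R^d$, $r>0$ and $K\geq1$, we have
\be\label{cover}
\int\frac{\rho(B(x,Kr))}{\nu(B(x,r))}\,\nu(dx)
=\int\rho(dy)\int_{B(y,Kr)}\frac{\nu(dx)}{\nu(B(x,r))}\leq C_dK^d .
\ee
Indeed, $B(y,Kr)$ is covered by $C_dK^d$ sets of diameter at most $r$, and each of them contributes at
most $1$ to the inner integral.

For positive random variables, write $U_r\lesssim U'_r$ when
$\lim_{C\to\infty}\limsup_{r\to0}\Prob(U_r>CU'_r)=0$. Put $X:=F_\theta(X_1,X_2)$ and
$g:=F_\theta(\cdot,X_2)$. The conditional law of $X$ given $(\theta,X_2)$ is $\nu:=g_*\mu$.
We claim that
\be\label{sandwich}
p_r(X)\lesssim\nu(B(X,r))\lesssim p_r(X_1).
\ee
The first relation follows from (\ref{cover}) with $\rho=\mu$. For the second one, cover the domain of
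$g$ by countably many open balls $U$ on which $g$ is bi-Lipschitz. By the differentiation theorem, for
$\mu$-a.e.\ $x\in U$, the ratio of the masses given to $B(g(x),r)$ by $\nu$ and by $g_*(\mu|_U)$ has
a finite limit. Hence there is an a.s.\ finite $K$ such that $\nu(B(X,r))\leq Kp_{Kr}(X_1)$ for all
$r<1/K$. Inequality (\ref{cover}), with both measures equal to $\mu$, now gives (\ref{sandwich}).

The two arguments play the same role, so that $p_r(X)\lesssim\min\big(p_r(X_1),p_r(X_2)\big)$.
Let $H_r$ be the distribution function of $-\log p_r(X)$. Since $X_1$ and $X_2$ are independent copies
of $X$, for every $\varepsilon>0$ there is $C$ such that, for all small $r$,
$$
H_r(t)\leq H_r(t+C)^2+\varepsilon\qquad(t\in\R).
$$
Given $\delta\in\,]0,\frac12[$, choose $\varepsilon$ such that $(s+\varepsilon)^2+\varepsilon\leq s$ on
$[\delta,1-\delta]$. Then $H_r(t+C)\geq H_r(t)+\varepsilon$ whenever $\delta\leq H_r(t)\leq1-\delta$.
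Therefore $-\log p_r(X)$ lies, with probability at least $1-2\delta$, in a deterministic interval of
length $C\lceil1/\varepsilon\rceil$. The variable $-\log p_r(X_1)$ has the same law, and $\delta$ is
arbitrary. Thus $p_r(X_1)\lesssim p_r(X)$, and (\ref{sandwich}) yields
$$
\nu(B(X,r))\lesssim\mu(B(X,r)).
$$
On the other hand, given $(\theta,X_2)$, the ratio of these two quantities tends to infinity with
probability at least the mass of the singular part of $\nu$ with respect to $\mu$. So $\nu\ll\mu$ a.s.
The second half of (\ref{Q}) is symmetric.
\QED

In the next three sections, $\mu$ is a probability measure on $\R^d$ and $F$ is one deterministic map.
It is defined on an open set $O$ of full $\mu\otimes\mu$-measure, and it satisfies (\ref{hyp}) and
(\ref{Q}). ``Almost every'' refers to $\mu$ or $\mu\otimes\mu$. Since $F_*(\mu\otimes\mu)\ll\mu$, a
property that holds at almost every point holds at $F(x,y)$ for almost every $(x,y)$.

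\section{Tangent spaces}

The next theorem contains Theorem~\ref{main}(ii). The power $4/3$ is what will allow us to assemble
the tangent spaces into submanifolds.

\begin{Th}\label{tangent}
There is an integer $k$ such that, at almost every $x$, $\mu$ has a $k$-dimensional tangent space
$T(x)$ and
\be\label{rate}
\mu\big\{u\in B(x,r):\ \dist(u-x,T(x))>r^{4/3}\big\}=o\big(p_r(x)\big)\qquad(r\to0).
\ee
For almost every $(x,y)$, the ratio $p_r(x)/p_r(y)$ stays away from $0$ and $\infty$, and
\be\label{equiv}
T(F(x,y))=\partial_1F(x,y)\,T(x)=\partial_2F(x,y)\,T(y).
\ee
\end{Th}

We need some vocabulary. Let $a$ be in the support of a finite measure $\alpha$. We say that $\alpha$ is
\emph{doubling} at $a$ if $\alpha(B(a,2r))=O(\alpha(B(a,r)))$ as $r\to0$. We write
$$
\alpha\sim_a\beta\quad\hbox{when}\quad|\alpha-\beta|(B(a,r))=o\big(\alpha(B(a,r))\big).
$$
This is an equivalence relation. Among measures that are doubling at the points concerned, it is
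preserved by products and by local diffeomorphisms. The image of a measure by a local diffeomorphism
means here the image of its restriction to a small neighbourhood of the point.

A point $x$ is \emph{regular} if $\mu$ is doubling at $x$ and there is a $C^2$ operation $u\star v$,
defined near $(x,x)$, such that $u\star x=u$, $x\star v=v$ and, for some $c>0$,
\be\label{loop}
\Phi_*(\mu\otimes\mu)\sim_{(x,x)}c\,\mu\otimes\mu,\qquad\hbox{where }\Phi(u,v):=(u\star v,v).
\ee
Regularity is preserved by $C^2$ changes of coordinates. At a regular point we always move the origin
to $x$, so that
$$
u\star v=u+v+O(|u|^2+|v|^2),
$$
and we write $B_r$, $p_r$, $\mu_r$ for $B(0,r)$, $p_r(0)$, $\mu_{0,r}$. Proportions of a ball are
measured with~$\mu$. By doubling, the family $(\mu_r)$ is vaguely relatively compact as $r\to0$, and its
limit points are nonzero. We call them \emph{blow-ups}.

\medskip
\noindent{\sc Proof of Theorem \ref{tangent}.}
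We use Lemmas \ref{regular}, \ref{planes} and \ref{aniso} below. By Lemma~\ref{regular}, almost every
point is regular. Fix such a point. By Lemma~\ref{planes}, there is an integer $k$ such that all its
blow-ups are Lebesgue measures on $k$-planes.

Say that $(r,w)$ is \emph{flat} if at least two thirds of $B_r$ lie within distance $w$ of some $k$-plane.
Let $(r_n,w_n)$ be flat, with $r_n\to0$ and $r_n^{3/2}\leq w_n=o(r_n)$. Lemma~\ref{aniso}(a) shows that,
along a subsequence, a proportion $1-o(1)$ of $B_{r_n}$ lies within $w_n/2$ of some $k$-plane.
Consequently, there is $\varepsilon>0$ such that, for $r<\varepsilon$ and $r^{3/2}\leq w\leq\varepsilon r$,
$$
(r,w)\hbox{ is flat }\Longrightarrow(r,w/2)\hbox{ is flat}.
$$
By Lemma~\ref{planes}, $(r,\varepsilon r)$ is flat for all small $r$. By iteration, so is $(r,r^{3/2})$.
One more application of Lemma~\ref{aniso}(a) gives $k$-planes $V_r$ such that a proportion $1-o(1)$
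of $B_r$ lies within $r^{3/2}$ of $V_r$.

We now make an elementary observation, which will be used again in Section~\ref{sec:density}.
Suppose that $\mu_r$ is close enough to the Lebesgue measure of a $k$-plane, with orthonormal basis
$(e_i)$. Suppose also that a proportion of $B_r$ close enough to $1$ lies within $w$ of two affine
$k$-planes. This part of $B_r$ contains points close, at scale $r$, to $0,re_1/2,\dots,re_k/2$. They span
a simplex of size $r$ and of non degenerate shape. Therefore
\be\label{simplex}
\begin{array}{l}
\hbox{the directions of the two planes differ by $O(w/r)$, and}\\
\hbox{inside $B_r$ each plane lies within $O(w)$ of the other,}
\end{array}
\ee
with constants that depend only on $d$.

In particular, $V_r$ and $V_{r'}$ differ by $O(r^{1/2})$ when $r/2\leq r'\leq r$. Summing over dyadic
scales, $V_r$ converges to a plane $T(x)$ at rate $O(r^{1/2})$. This proves (\ref{rate}), and shows that
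$T(x)$ is the tangent space.

The comparison of $p_r(x)$ and $p_r(y)$ is part of Lemma~\ref{regular}. Taking tangent spaces at $z$
in (\ref{partial}) gives (\ref{equiv}). Finally, (\ref{equiv}) shows that $\dim T(x)=\dim T(y)$ for almost
every $(x,y)$, so that $k$ does not depend on the point.
\QED

\begin{Lem}\label{regular}
Almost every point is regular. For almost every $(x,y)$, the ratio $p_r(x)/p_r(y)$ stays away from
$0$ and $\infty$. Moreover, put $z:=F(x,y)$ and consider the local diffeomorphisms $g_1:=F(\cdot,y)$ at
$x$, $g_2:=F(x,\cdot)$ at $y$, and $\Psi(u,v):=(F(u,v),v)$ at $(x,y)$. For almost every $(x,y)$ there are
$c_1,c_2,c_3>0$ such that
\be\label{partial}
g_{1*}\mu\sim_zc_1\mu,\qquad g_{2*}\mu\sim_zc_2\mu,\qquad
\Psi_*(\mu\otimes\mu)\sim_{(z,y)}c_3\,\mu\otimes\mu .
\ee
\end{Lem}

\pff
Cover $O$ by countably many products of open balls on which $F$ is injective in each variable. On each
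of them, (\ref{Q}) and Fubini's theorem show that the three images in (\ref{partial}) are absolutely
continuous with respect to $\mu$, $\mu$ and $\mu\otimes\mu$. So (\ref{partial}) follows from the
differentiation theorem.

By the first two relations, for almost every $(x,y)$ there is an integer $K$ such that
\be\label{compare}
p_{r/K}(x)\leq Kp_r(y),\qquad p_{r/K}(y)\leq Kp_r(x)\qquad(r<1/K).
\ee
For almost every $x$, one value of $K$ serves for a set of points $y$ of measure greater than $1/2$.
By (\ref{cover}) and Markov's inequality, for each $r$ one of these points satisfies
$p_{2Kr}(y)\leq Cp_{r/K}(y)$, where $C$ depends only on $K$ and $d$. For small $r$ we obtain
$$
p_{2r}(x)\leq Kp_{2Kr}(y)\leq KCp_{r/K}(y)\leq K^2Cp_r(x).
$$
So $\mu$ is doubling almost everywhere, and (\ref{compare}) bounds $p_r(x)/p_r(y)$.

Take now $(x,y)$ satisfying (\ref{partial}), with $\mu$ doubling at $x$, $y$ and $z$. Put
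$\psi:=g_2^{-1}\circ g_1$, so that $\psi_*\mu\sim_y(c_1/c_2)\mu$, and define
\be\label{defstar}
u\star v:=g_1^{-1}\big(F(u,\psi(v))\big).
\ee
Then $u\star x=u$, $x\star v=v$ and $\Phi=(g_1^{-1}\times\psi^{-1})\circ\Psi\circ({\rm id}\times\psi)$.
In the sense of $\sim$, each of the three factors maps $\mu\otimes\mu$ to a multiple of itself.
This gives (\ref{loop}).
\QED

\begin{Lem}\label{planes}
At a regular point, the constant $c$ in (\ref{loop}) equals $1$, and there is an integer $k$ such that
every blow-up is the normalized Lebesgue measure of a $k$-plane.
\end{Lem}

\pff
Let $\nu$ be a blow-up. The maps $r^{-1}\Phi(r\,\cdot)$ are uniformly bi-Lipschitz and converge locally
uniformly to $S(u,v):=(u+v,v)$. So (\ref{loop}) gives
\be\label{haar}
S_*(\nu\otimes\nu)=c\,\nu\otimes\nu .
\ee
This means that $\delta_v*\nu=c\nu$ for $\nu$-a.e.\ $v$ and hence, by continuity, for every $v$ in the
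support $H$ of $\nu$. Thus $H+v=H$ for all $v\in H$. It follows that $H$ is a closed subgroup of $\R^d$,
that $c=1$, and that $\nu$ is a Haar measure on $H$. Recall that $H$ is a countable union of cosets of a
linear subspace $H^0$, which is open in $H$. Let $k$ be the least dimension of $H^0$ over all blow-ups.

By doubling, there is $\delta>0$ such that $p_{r/200}\geq2\delta p_r$ for small $r$. So every blow-up
gives mass at least $2\delta$ to each open ball of radius $1/100$ centered on its support. Call $r$
\emph{thin} if, for some $k$-plane $V$,
$$
\mu\{u\in B_r:\ \dist(u,V)>r/100\}\leq\delta p_r .
$$
There are arbitrarily small thin scales. Indeed, take a blow-up with $\dim H^0=k$, obtained along $(r_n)$,
and $t>0$ such that $H\cap B_t\subseteq H^0$. Then $tr_n$ is thin for large $n$.

Consider now a blow-up obtained along thin scales $r_n$, whose planes converge to $V$. Every point of
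$H\cap B_{0.9}$ lies within $1/50$ of $V$. Choose a $k$-plane $V'\subseteq H^0$. We claim that
\be\label{thin}
H\cap B_{0.9}\subseteq V',\qquad\hbox{and consequently } H^0=V'.
\ee
Otherwise, projecting on $V'^\perp$ and taking an integer multiple, we find $h\in H\cap V'^\perp$ with
$0.45\leq|h|\leq0.9$. The space $V'+\R h$ has dimension $k+1$, so it contains a unit vector $e$ orthogonal
to $V$. But $\dist(e,V)\leq\frac1{50}\big(\frac1{0.9}+\frac1{0.45}\big)<1$, a contradiction.

By (\ref{thin}), $r_n/2$ is thin for large $n$. By compactness, the half of every small enough thin
scale is thin. So there is $r_0$ such that all the scales $2^{-j}r_0$ are thin. Let finally $\nu$ be any
blow-up, obtained along $(r_n)$, and let $R\geq1$. Apply (\ref{thin}) to thin scales chosen in
$[Rr_n,2Rr_n]$. We find that $\dim H^0=k$ and $H\cap B_{0.9R}\subseteq H^0$. Since $R$ is arbitrary,
$H=H^0$.
\QED

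\begin{Lem}\label{aniso}
At a regular point, let $r_n\to0$ and $0<w_n=o(r_n)$. Let $V_n$ be $k$-planes, and write
$u=u^\parallel+u^\perp$ for the decomposition along $V_n$ and $V_n^\perp$. Assume that
$|u^\perp|\leq w_n$ on at least two thirds of $B_{r_n}$, and that one of the following holds:

\vskip 3pt
(a) $r_n^2=o(w_n)$;

(b) $V_n=V$ for all $n$, and $u\star v\in V$ for all small $u,v\in V$.

\vskip 3pt
\noindent Then, along a subsequence, there are uniformly bounded linear maps $\ell_n:V_n\to V_n^\perp$
such that, for every $\eta>0$, the inequality
$$
\big|u^\perp/w_n-\ell_n(u^\parallel/r_n)\big|\leq\eta
$$
holds on a proportion $1-o(1)$ of $B_{r_n}$.
\end{Lem}

\pff
For every $R$, uniformly in $u,v\in B_{Rr_n}$,
\be\label{error}
\big|(u\star v-u-v)^\perp\big|=o\big(w_n+|u^\perp|+|v^\perp|\big).
\ee
In case (a), the left-hand side is $O(r_n^2)$. In case (b), the map $(u\star v-u-v)^\perp$ vanishes on
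$V\times V$, and its differential vanishes at the origin.

Passing to a subsequence, we may assume that $V_n\to V$ and that $\mu_{r_n}$ converges. The limit
charges $V$, so by Lemma~\ref{planes} it is the normalized Lebesgue measure $\lambda$ of $V$. Choose
rotations $Q_n\to{\rm id}$ with $Q_nV_n=V$, and put
$$
L_nu:=Q_n\big(u^\parallel/r_n+u^\perp/w_n\big),\qquad\nu_n:=(L_n)_*\mu/p_{r_n}.
$$
Since $w_n=o(r_n)$, these measures are locally bounded. We may assume that $\nu_n\to\nu$ vaguely.
The projection of $\nu$ on $V$ is at most $\lambda$, and it gives mass at least $2/3$ to the unit ball.

If $L_nv$ and $L_n(u\star v)$ stay bounded, then $u,v=O(r_n)$, and (\ref{error}) shows that $L_nu$ stays
bounded too. If $L_nu$ and $L_nv$ stay bounded, then $L_n(u\star v)=L_nu+L_nv+o(1)$. So we can pass to
the limit in (\ref{loop}) against compactly supported test functions, and $\nu$ satisfies (\ref{haar}).
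As before, $\nu$ is a Haar measure on a closed subgroup $H$.

A nonzero element of $H\cap V^\perp$ would give infinite mass to the cylinder over the unit ball of $V$.
So the projection $H\to V$ is injective. The projection of $\nu$ is absolutely continuous, so $H^0$
projects onto $V$. Hence $H$ is the graph of a linear map $\ell:V\to V^\perp$, and $\nu$ projects to
$a\lambda$ for some $a\in[\frac23,1]$.

It remains to show that no mass has escaped to infinity, that is, $a=1$. Put
\begin{align*}
Y_n(\rho,t)&:=\{|u^\parallel|\leq\rho r_n,\ |u^\perp|\leq tw_n\},\\
Z_n(\rho,t)&:=\{|u^\parallel|\leq\rho r_n,\ tw_n<|u^\perp|\leq\rho r_n\}.
\end{align*}
If $t>\rho\|\ell\|$, the masses of these two sets, divided by $p_{r_n}$, tend to $a\rho^k$ and
$(1-a)\rho^k$. Fix $\rho$ and $t>(\rho+2)\|\ell\|$. By (\ref{error}), for large $n$,
$$
\Phi\big(Y_n(\rho,t)\times Z_n(1,3t)\big)\subseteq Z_n(\rho+2,t)\times Z_n(1,3t).
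$$
Now (\ref{loop}), with $c=1$, gives $a(1-a)\rho^k\leq(1-a)^2(\rho+2)^k$. Letting $\rho\to\infty$, we get
$a(1-a)\leq(1-a)^2$. Since $a>1/2$, this forces $a=1$. The lemma follows with $\ell_n:=Q_n^{-1}\ell Q_n$.
\QED

\section{Density}\label{sec:density}

A measure may have a tangent space almost everywhere and still be singular, even when $k=d$. So
Theorem~\ref{main}(i) requires a further argument, which involves all scales at once.

\begin{Th}\label{density}
The measure $\mu$ is carried by countably many $k$-dimensional $C^1$ submanifolds, and $\mu\ll\Hk$.
\end{Th}

\pff
By Theorem~\ref{tangent} and Lemma~\ref{regular}, we can fix a point $x_0$, at which $\mu$ is doubling,
such that $h(r):=p_r(x_0)$ is comparable to $p_r(x)$ for almost every $x$. By Egorov's theorem, $\mu$ is
carried by countably many compact sets $E$ with the following two properties. The convergence of
$\mu_{x,r}$ and the estimate (\ref{rate}) are uniform on $E$, and
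\be\label{uniform}
c\,h(r)\leq p_r(x)\leq Ch(r)\qquad(x\in E,\ 0<r\leq1).
\ee

$\bullet$ We first construct the submanifolds. Let $x,y\in E$ be at a small distance $r>0$. A proportion
$1-o(1)$ of $B(y,r)$ lies within $(2r)^{4/3}$ of both $x+T(x)$ and $y+T(y)$. By (\ref{simplex}),
\be\label{whitney}
\dist(y-x,T(x))\leq C|y-x|^{4/3},\qquad\|T(y)-T(x)\|\leq C|y-x|^{1/3},
\ee
where subspaces are identified with their orthogonal projections. If $k=0$, this forces $E$ to be finite,
and the theorem is proved. Assume from now on that $k\geq1$.

Cut $E$ into finitely many compact pieces of small diameter. By (\ref{whitney}), in suitable orthonormal
coordinates, each piece is the graph of a Lipschitz function $\varphi$ over a compact set
$K\subset\R^k$. The plane $T(s,\varphi(s))$ is the graph of a linear map $D(s)$, and for $s,s'\in K$,
$$
|\varphi(s')-\varphi(s)-D(s)(s'-s)|\leq C|s'-s|^{4/3},\qquad\|D(s')-D(s)\|\leq C|s'-s|^{1/3}.
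$$
Under these two conditions, Whitney's extension theorem \cite[Ch.~VI, Th.~4]{Stein} extends $\varphi$
to a $C^{1,1/3}$ function on $\R^k$ whose differential on $K$ is $D$. So each piece lies in a
$C^{1,1/3}$ graph which is tangent to $T(x)$ at every point $x$ of the piece.

\medskip
$\bullet$ We now prove that $h(r)=O(r^k)$. By (\ref{uniform}), this implies $\mu|_E\leq C\Hk$ and ends
the proof.

There are pieces $E_1,E_2,E_3$ such that $F(x,y)\in E_3$ on a subset of $E_1\times E_2$ of positive
measure. Let $\sigma_i:\R^k\to\R^d$ parametrize the graph that contains $E_i$, let $P_i:\R^d\to\R^k$
be the corresponding projection, and put $K_i:=P_iE_i$, $\lambda_i:=P_{i*}(\mu|_{E_i})$. At almost every
$y\in E_2$ we have $\mu|_{E_2}\sim_y\mu$. Since $P_2$ is bi-Lipschitz on $E_2$ and injective on $T(y)$,
the measure $\lambda_2$ has tangent space $\R^k$ at $\lambda_2$-almost every point.

Put $H(s,t):=P_3F(\sigma_1s,\sigma_2t)$. Choose a point $(\sigma_1s_0,\sigma_2t_0)$ of the above subset
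where (\ref{equiv}) holds, and all of whose neighbourhoods meet that subset in positive measure. Near
$(s_0,t_0)$ the map $H$ is $C^{1,1/3}$, and by (\ref{equiv}) its two partial differentials are invertible.
Multiply the difference between $H$ and its affine approximation by a smooth cutoff at a small scale.
This gives a map on $\R^k\times\R^k$, still called $H$, which is unchanged near $(s_0,t_0)$ and whose
differential is uniformly close to a constant. It satisfies the assumptions of Lemma~\ref{bilinear} below.
Moreover, there is a compact set $J\subseteq K_1\times K_2$ such that $\lambda_1\otimes\lambda_2(J)>0$
and $H(J)\subseteq K_3$.

Let $L$ be a Lipschitz constant of $H$. Let $f$ be the indicator of the $r$-neighbourhood of $K_1$, and
$g$ the indicator of the $Lr$-neighbourhood of $K_3$. Put $v:=r^k/h(r)$. By the lower bound in
(\ref{uniform}) and doubling, an $r$-separated subset of $K_i$ has at most $C/h(r)$ points. Hence
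$$
\|f\|_2^2\leq Cv,\qquad\|g\|_2^2=\|g\|_1\leq Cv .
$$
By the upper bound in (\ref{uniform}), a maximal $r$-separated subset of the section
$J_t:=\{s:(s,t)\in J\}$ has at least $c\lambda_1(J_t)/h(r)$ points. So the $r$-neighbourhood of $J_t$ has
volume at least $c\,v\lambda_1(J_t)$. On this neighbourhood, $f(s)g(H(s,t))=1$. Integrating in $t$ and
using Lemma~\ref{bilinear}, we get
$$
c\,v\leq\iint f(s)\,g(H(s,t))\,ds\,\lambda_2(dt)\leq C\varepsilon v+CC_\varepsilon v^{3/2},
$$
where $c$ and $C$ depend neither on $r$ nor on $\varepsilon$. Taking $\varepsilon=c/(2C)$ shows that
$v$ stays away from zero as $r\to0$.
\QED

\begin{Lem}\label{bilinear}
Let $H:\R^k\times\R^k\to\R^k$ have a bounded $\frac13$-H\"older differential, and let the maps
$H(\cdot,t)$ and $H(s,\cdot)$ be uniformly bi-Lipschitz. Let $\lambda$ be a finite measure on $\R^k$ with
tangent space $\R^k$ at $\lambda$-almost every point. For every $\varepsilon>0$ there is $C_\varepsilon$
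such that, for all $f,g\in L^1\cap L^2(\R^k)$,
$$
\left|\iint f(s)\,g(H(s,t))\,ds\,\lambda(dt)\right|
\leq\|f\|_2\big(\varepsilon\|g\|_2+C_\varepsilon\|g\|_1\big).
$$
\end{Lem}

\pff
For a kernel $\kappa$, write $\kappa_n:=2^{nk}\kappa(2^n\cdot)$. We first check that
\be\label{flat}
\|\kappa_n*\lambda\|_1\to0\qquad\hbox{whenever }\kappa\in L^1\hbox{ and }\textstyle\int\kappa=0 .
\ee
By density, we may assume that $\kappa$ is continuous and supported in $B(0,R)$. With $r=2^{-n}$,
Fubini's theorem gives
$$
\|\kappa_n*\lambda\|_1=\int\lambda(dt)\int_{|s|\leq R}
\frac{\left|\int\kappa(s-u)\,\lambda_{t,r}(du)\right|}{\lambda_{t,r}(B(s,R))}\,ds .
$$
The fraction is at most $\|\kappa\|_\infty$, and it tends to $0$ when the tangent space at $t$ is $\R^k$.
This proves (\ref{flat}).

Denote by $I(f,g)$ the integral in the statement. A change of variables gives
$|I(f,g)|\leq C\|f\|_2\|g\|_2$. Let $\chi$ be a Schwartz function whose Fourier transform equals $1$ on
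$\{|\zeta|\leq1\}$ and $0$ on $\{|\zeta|\geq2\}$, and put $\Delta_ng:=(\chi_n-\chi_{n-1})*g$. Then
$g=\chi_N*g+\sum_{n>N}\Delta_ng$ in $L^2$, and $\|\chi_N*g\|_2\leq C_N\|g\|_1$. So it suffices to bound
the terms with $n>N$.

Let $L$ bound the partial differentials of $H$ and their inverses. Choose an even Schwartz function
$\kappa$ whose Fourier transform has compact support in $\R^k\setminus\{0\}$ and equals $1$ on
$\{1/(2L)\leq|\zeta|\leq2L\}$. Put $G_n(s,t):=\Delta_ng(H(s,t))$ and $A:=\partial_1H(s,t)$. The spectrum
of $\Delta_ng$ lies in $\{2^{n-1}\leq|\zeta|\leq2^{n+1}\}$, so that
$G_n(s,t)=\int\kappa_n(u)\Delta_ng(H(s,t)-Au)\,du$. If $*_s$ denotes convolution in $s$, we obtain
$$
(\kappa_n*_sG_n-G_n)(s,t)=\int\kappa_n(u)\Big[\Delta_ng\big(H(s-u,t)\big)-\Delta_ng\big(H(s,t)-Au\big)\Big]du .
$$
The two arguments in the bracket differ by $O(|u|^{4/3})$, and both lie within $L|u|$ of $H(s,t)$.
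Let $\omega(u):=(1+|u|)^{-k-1}$. Since $\chi$ is a Schwartz function,
$$
|\nabla\Delta_ng(a+b)|\leq C2^n(1+2^n|b|)^{k+1}(\omega_n*|g|)(a)\qquad(a,b\in\R^k).
$$
It follows that
$$
|\kappa_n*_sG_n-G_n|(s,t)\leq C2^{-n/3}(\omega_n*|g|)(H(s,t)).
$$
The norm of the right-hand side in $L^2(ds)$ is at most $C2^{-n/3}\|g\|_2$, uniformly in $t$. The same
pointwise bound holds for $\kappa_n*_tG_n-G_n$, with the same proof.

In $I(f,\Delta_ng)$, insert first the convolution in $s$ and move it onto $f$. Then insert the convolution
in $t$ and move it onto $\lambda$. This gives
$$
I(f,\Delta_ng)=\iint(\kappa_n*f)(s)\,G_n(s,t)\,(\kappa_n*\lambda)(t)\,ds\,dt
+O\big(2^{-n/3}\|f\|_2\|g\|_2\big).
$$
The last integral is at most $C\|\kappa_n*f\|_2\|\Delta_ng\|_2\|\kappa_n*\lambda\|_1$. By the
Cauchy--Schwarz inequality and Plancherel's theorem,
$$
\sum_{n>N}|I(f,\Delta_ng)|\leq C\Big(2^{-N/3}+\sup_{n>N}\|\kappa_n*\lambda\|_1\Big)\|f\|_2\|g\|_2 .
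$$
By (\ref{flat}), it remains to take $N$ large.
\QED

\section{Support}

In the analytic case the approximation (\ref{rate}) can be made exact. The following theorem, applied
to almost every $F_\theta$ with one fixed family $(M_i)$, shows that $F_\theta(X_1,X_2)\in M$ a.s.
Hence $\mu(M)=1$, and Theorem~\ref{main}(iii) follows from Theorem~\ref{density}.

\begin{Th}\label{support}
Assume that $F$ is real analytic, or that $k=d$. Then $\mu$ is carried by countably many $k$-dimensional
analytic submanifolds $M_i$. Given any such family, let $M_i'$ be the largest open subset of $M_i$ on
which $\Hk\ll\mu$, and put $M:=\bigcup_iM_i'$. Then $F(x,y)\in M$ for almost every $(x,y)$.
\end{Th}

\pff
The case $k=0$ is clear, so let $k\geq1$. Call $x$ a \emph{density point} of a set $A$ if $x\in A$ and
$\mu|_A\sim_x\mu$. Almost every point of $A$ is a density point of $A$. We keep the notation of
Lemma~\ref{regular}. In the first three steps $F$ is analytic. When $k=d$, only the last step is needed,
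with $M_x=\R^d$.

\medskip
$\bullet$ Let $n$ be the least dimension of an analytic submanifold of positive mass. The zero set of a
nonzero analytic function on a connected manifold is covered by countably many analytic hypersurfaces,
because each zero is a regular zero of some derivative. Therefore, on a connected $n$-dimensional
analytic submanifold,
\be\label{identity}
\hbox{an analytic function that vanishes on a set of positive mass is zero.}
\ee
By Fubini's theorem, the same holds for $\mu\otimes\mu$ on a product of two such manifolds.

The density points of some $n$-dimensional analytic submanifold form a set of positive mass. Transport
this manifold by the analytic maps $\psi$, which satisfy $\psi_*\mu\sim_yc\mu$. We find that almost every
$y$ is a density point of an $n$-dimensional analytic submanifold $M_y$. By (\ref{identity}), the germ of
$M_y$ at $y$ is unique. Countably many of these manifolds carry $\mu$. Indeed, take a countable union of
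them with maximal mass. If its complement had positive mass, it would share a density point $y$ with
some $M_y$, and adding $M_y$ would increase the mass.

For almost every $(x,y)$, uniqueness and (\ref{partial}) give $g_1(M_x)=g_2(M_y)=M_z$ as germs. By the
third relation in (\ref{partial}), the pairs $(u,v)$ such that $F(u,v)\in M_z$ have density one at
$(x,y)$. So (\ref{identity}) gives
\be\label{closed}
F(M_x\times M_y)\subseteq M_z\qquad\hbox{near }(x,y).
\ee

$\bullet$ We next integrate the tangent spaces. For a suitable fixed $y_0$, (\ref{equiv}) shows that
$T(u)=\partial_1F(u,y_0)^{-1}\partial_2F(u,y_0)T(y_0)$ almost everywhere. We use this formula to extend
$T$ to an analytic field of $k$-planes on an open set of full measure. Fix a typical $(x,y)$. By
(\ref{identity}), $T$ is tangent to $M_x$, $M_y$ and $M_z$, and (\ref{equiv}) holds identically on
$M_x\times M_y$ near $(x,y)$. In particular, $k\leq n$.

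Let $\alpha$ be a $1$-form on $M_z$ that vanishes on $T$. Let $\xi_1$ and $\xi_2$ be vector fields
tangent to $T$, on $M_x$ and $M_y$ respectively. Seen as fields on $M_x\times M_y$, they commute, and
$F^*\alpha$ vanishes on both. Hence
$$
d\alpha(\partial_1F\,\xi_1,\partial_2F\,\xi_2)=d(F^*\alpha)(\xi_1,\xi_2)=0 .
$$
By (\ref{equiv}), the two arguments on the left are arbitrary vectors of $T$. So $T$ is involutive on
$M_z$ near $z$, and Frobenius' theorem gives an analytic foliation tangent to $T$. Let $L_z$ be the leaf
through $z$. Then $L_x:=g_1^{-1}(L_z)$ and $L_y:=g_2^{-1}(L_z)$ are tangent to $T$, and (\ref{equiv})
gives $F(L_x\times L_y)\subseteq L_z$ near $(x,y)$. In terms of (\ref{defstar}), this reads
$L_x\star L_x\subseteq L_x$.

\medskip
$\bullet$ We claim that $\mu(L_x)>0$, so that $n=k$. Change coordinates so that $x=0$ and $L_x$ is locally
a $k$-plane $V$. The origin is still regular, with tangent space $V$. Suppose that $\mu$ does not charge
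$V$ near $0$. Let $w(r)$ be the least $w$ such that at least two thirds of $B_r$ lie within $w$ of $V$.
Since (\ref{rate}) holds at every regular point,
$$
0<w(r)\leq r^{4/3}\qquad\hbox{for small }r.
$$
Given $r_j\to0$, apply Lemma~\ref{aniso}(b) with $w_j=w(r_j)$. Along a subsequence, $\ell_j\to\ell$, and
$\ell\neq0$ by minimality of $w(r_j)$. Let $U$ be uniform on the unit ball of $V$. Under the normalized
restriction of $\mu$ to $B_{r_j}$, the variable $|u^\perp|/w_j$ converges in law to $|\ell U|$. On
$B_{r_j/2}$, it converges in law to $|\ell U|/2$. The distribution function of $|\ell U|$ is continuous
and strictly increasing on $[0,\|\ell\|]$, so the quantiles converge. We conclude that
$w(r/2)/w(r)\to1/2$ as $r\to0$. This contradicts $w(r)\leq r^{4/3}$, and proves the first assertion of
the theorem.

\medskip
$\bullet$ The last step is Steinhaus' argument. For almost every $(x,y)$, each of the points $x,y,z$ is a
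density point of some $M_i$, whose germ is then $M_x$, $M_y$ or $M_z$. Let $\varphi$ be the density of
$\mu$ with respect to $\Hk$ on $\bigcup_iM_i$. We may assume that $\{\varphi>0\}$ has Lebesgue density one
at $x$ in $M_x$, and at $y$ in $M_y$. Restrict $\mu\otimes\mu$ to a small neighbourhood of $(x,y)$ in
$M_x\times M_y$. By (\ref{closed}), its image by $F$ lives on $M_z$, where it has the density
$$
z'\mapsto\int\varphi(u)\,\varphi(v_{z'}(u))\,j(u,z')\,\Hk(du).
$$
Here $j>0$ is a Jacobian, and $v_{z'}(u)\in M_y$ is defined by $F(u,v_{z'}(u))=z'$. The maps $v_{z'}$ are
uniformly bi-Lipschitz, they depend continuously on $z'$, and $v_z(x)=y$. Fix a small enough ball of $M_x$
centered at $x$. For all $z'$ close to $z$, each of the two factors $\varphi$ is positive on more than half
of this ball. So the density is positive near $z$. Since $F_*(\mu\otimes\mu)\ll\mu$, we get $z\in M$.
\QED

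\section{Smoothing equations and nonlinear examples}\label{sec:ex}

In each example, Theorem~\ref{main}(ii) determines the tangent spaces, and Lemma~\ref{atom} below deals
with atoms.

\medskip
\noindent{\sc Proof of Corollary \ref{smoothing}.}
In the reduced form (\ref{binary}), we have $F_\theta(x_1,x_2)=A_1'x_1+A_2'x_2+B'$ with $A'_1,A'_2$
invertible. By Theorem~\ref{main}(ii), $A_1'T(X_1)=A_2'T(X_2)$. Given $\theta$, the two sides are
independent. So $T$ is almost everywhere equal to one subspace $V$, and $A_j'V=V$ a.s. By
Theorem~\ref{main}(iii), the manifolds that form $M$ are tangent to $V$ almost everywhere for their
volume, hence everywhere. They are therefore contained in countably many translates of $V$.

The projection of $\mu$ on $\R^d/V$ is thus purely atomic, and it solves an affine equation with invertible
weights. By Lemma~\ref{atom}, it is a Dirac mass. So $M$ is an open subset of a single translate of $V$,
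which is the affine hull of the support. Finally, the original equation shows that $V$ is a.s.\ stable
under all the $A_j$. In $\C$, no real line is stable under a non real weight.
\QED

\begin{Lem}\label{atom}
Assume that $F_\theta(x_1,x_2)=h_\theta\big(\phi_\theta(x_1)+\psi_\theta(x_2)\big)$, where the three maps
are injective and the sum is taken in a real vector space. Then a solution of (\ref{binary}) that has an
atom is constant.
\end{Lem}

\pff
Let $z$ be an atom of maximal mass $a$. Given $\theta$, the relation $F_\theta(x_1,x_2)=z$ is a partial
bijection between $x_1$ and $x_2$. By the Cauchy--Schwarz inequality,
$$
a\leq\sum_x\mu(\{x\})^2\leq a\sum_x\mu(\{x\})\leq a .
$$
So $\mu$ is uniform on a finite set $S$, and $\phi_\theta(S)+\psi_\theta(S)$ has at most $|S|$ elements.
In a real vector space, such a sum has at least $2|S|-1$ elements. Hence $|S|=1$.
\QED

Our first nonlinear example is the equation of Abou-Chacra, Anderson and Thouless~\cite{AAT}. It is
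satisfied by the Green function at the root of a Galton--Watson tree carrying a random potential. The
potential may be discrete, and the energy $z$ may be real.

\begin{Cor}\label{green}
Let $\Im z\geq0$, and let $\xi$ be a real random variable with $\Prob(\xi\neq\Re z)>0$. Consider a branching
equation
$$
\Gamma\egalLoi\frac1{\xi-z-\sum_{j=1}^N\Gamma_j},
$$
with an arbitrary joint law of $(N,\xi)$. The law of any non constant solution such that $\Im\Gamma>0$ a.s.\
is equivalent to Lebesgue measure on an open subset of~$\C$.
\end{Cor}

\pff
By Lemma~\ref{atom}, $k\neq0$. Let $\Gamma$ denote the right-hand side. On the event $\{N\geq2\}$, the
partial differentials in $\Gamma_1$ and $\Gamma_2$ are both the multiplication by $\Gamma^2$. So
$T(\Gamma_1)=T(\Gamma_2)$. By independence, $T$ is a constant subspace $V$, and $\Gamma^2V=V$ on this event.

Suppose that $k=1$. On $\{N\geq2\}$, $\Gamma^2$ is real, so that $\Gamma\in i\R$ and
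$\sum_j\Re\Gamma_j=\xi-\Re z$. By independence, $\Re\Gamma_1$ is a.s.\ constant. This constant is $0$,
because $\Prob(\Gamma\in i\R)>0$. The equation then forces $\xi=\Re z$ a.s., which is excluded.
Hence $k=2$.
\QED

Our second example is the Potts reconstruction problem \cite{MezMon}. Take a Galton--Watson tree whose
offspring number satisfies $N\geq1$ and $\Prob(N\geq2)>0$. The root receives a uniform colour in
$\{1,\dots,q\}$, where $q\geq3$. Colours are transmitted along the edges by the matrix
$P_{ij}=\beta\,{\bf 1}_{i=j}+(1-\beta)/q$, where $\beta\neq0$ and all entries are positive. Consider the
conditional law of the root colour, given the tree and the colours of generation $n$. It is a reverse
martingale, so it converges a.s.\ to a random point $\eta$ of the simplex.

\begin{Cor}\label{potts}
Either $\eta$ is a.s.\ the uniform vector, or its law is equivalent to Lebesgue measure on an open subset
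of the $(q-1)$-dimensional simplex.
\end{Cor}

\pff
By Bayes' formula, $\eta(i)$ is proportional to $\prod_{j\leq N}(P\eta_j)(i)$, where $\eta_j$ is the
vector attached to the $j$-th subtree. In particular, $\eta$ has positive entries. Let $X$ be the class of
$\log\eta$ in $\R^q/\R{\bf 1}$, and let $\mu$ be its law given that the root has colour~$1$. The map
$\phi(x):=\log(Pe^x)$ is an injective analytic local diffeomorphism of $\R^q/\R{\bf 1}$, because $P$ is
invertible. The law $\mu$ solves
$$
X\egalLoi\sum_{j=1}^N\phi(\tau_jX_j),
$$
where the permutation $\tau_j$ exchanges $1$ and the colour of the $j$-th child. The $\tau_j$ are i.i.d.\
and independent of $N$. On $\{N\geq2\}$, Theorem~\ref{main}(ii) expresses the tangent space at the sum as
a function of $(\tau_1,X_1)$, and also as a function of $(\tau_2,X_2)$. It is therefore a constant
subspace $V$.

Conditioning on the root colour multiplies the joint law of the tree and $\eta$ by the positive density
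$q\eta(1)$. So $\mu$, and the part of $\mu$ that comes from $\{N\geq2\}$, are both equivalent to measures
invariant under all permutations of the colours. Equivalent measures have the same tangent spaces almost
everywhere. Hence $V$ is invariant under the symmetric group. This group acts irreducibly on
$\R^q/\R{\bf 1}$, so that $k=0$ or $k=q-1$. If $k=0$, Lemma~\ref{atom} shows that $\eta$ is constant, hence
uniform by symmetry. If $k=q-1$, Theorem~\ref{main}(iii) applies.
\QED

\end{document}
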